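\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wu}{\mathcal{W}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Singular hypersurfaces of prescribed anisotropic $\sigma_k$ curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le k\le n-1$ and let $\Wu\subset\R^{n+1}$ be a smooth, uniformly convex Wulff shape
which is not an ellipsoid. We prove that the existence theorem of Caffarelli, Nirenberg and
Spruck fails for the $k$-th anisotropic mean curvature: there are smooth data, satisfying
their barrier and monotonicity conditions, for which no star-shaped $C^2$ solution exists.
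We also prove that the inverse anisotropic $\sigma_k$ curvature flow becomes singular in
finite time for an open set of star-shaped $k$-convex initial hypersurfaces. Among
origin-symmetric Wulff shapes, each of the two classical existence theorems therefore
characterizes the ellipsoids. Moreover, the anisotropic constant scalar curvature equation
in $\R^4$ has no interior curvature estimate, even for norms arbitrarily close to the
Euclidean one.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In Euclidean geometry, two existence theorems are basic in the study of star-shaped
hypersurfaces. Let $\kappa=(\kappa_1,\dots,\kappa_n)$ be the principal curvatures of a closed
hypersurface in $\R^{n+1}$ and let $\sigma_k$ be the $k$-th elementary symmetric function.
The hypersurface is \emph{$k$-convex} if $\sigma_1(\kappa),\dots,\sigma_k(\kappa)>0$. In 1986,
L.~Caffarelli, L.~Nirenberg and J.~Spruck (\cite{CNS}) proved that the equation
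\begin{equation}\label{1.1}
\sigma_k(\kappa)=f(X)
\end{equation}
has a smooth star-shaped $k$-convex solution if $f$ is smooth and positive, a small and a
large sphere are barriers, and $|X|^kf(X)$ is non-increasing along rays. These conditions hold
whenever $f$ is homogeneous of degree $-k-1$. Later, C.~Gerhardt (\cite{Ge}) and J.~Urbas
(\cite{U1}) showed that every smooth star-shaped $k$-convex hypersurface expands smoothly for
all time with normal speed $\sigma_k^{-1/k}$. Both theorems rest on a global curvature estimate.
For its extension to functions $f$ which also depend on the normal, see \cite{GRW} and the
recent paper \cite{Ya}.

The same problems can be posed in a Minkowski space. Let $F$ be a Minkowski norm on $\R^{n+1}$
with Wulff shape $\Wu=DF(\mathbb S^n)$. The unit normal $\nu$ is replaced by $\nu_F=DF(\nu)$,
and from now on $\kappa$ denotes the eigenvalues of $d\nu_F$. Equation (\ref{1.1}) keeps its
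form, and the flow becomes
\begin{equation}\label{1.2}
\partial_tX=\sigma_k(\kappa)^{-1/k}\,\nu_F .
\end{equation}
C.~Xia (\cite{X2}) extended the theorem of Gerhardt and Urbas to every $F$ when $k=1$. He
pointed out that the evolution of the largest curvature is badly behaved, and avoided it by
using the quasilinear structure of that case. In the fully nonlinear case there are results
for convex hypersurfaces (\cite{X1}, \cite{X3}). For $2\le k\le n-1$ a $k$-convex hypersurface
need not be convex, and the Gauss and Codazzi equations contain terms involving the Cartan
tensor which have no sign. As far as we know, it has remained open whether either theorem holds
in this range.

In this paper we show that both are false for every Wulff shape other than an ellipsoid.
Throughout, $n\ge3$ and $2\le k\le n-1$, and $F$ need not be even.

\begin{thm}\label{thm1}
Suppose that $\Wu$ is not an ellipsoid. Then there is a positive function
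$f\in C^\infty(\R^{n+1}\setminus\{0\})$, homogeneous of degree $-k-1$, such that no closed
star-shaped $C^2$ hypersurface satisfies {\rm(\ref{1.1})}. There is a closed star-shaped
hypersurface of class $C^{1,1/3}$ which, except at one point, is smooth, is $k$-convex and
satisfies {\rm(\ref{1.1})}.
\end{thm}

\begin{thm}\label{thm2}
Suppose that $\Wu$ is not an ellipsoid. Then there is a non-empty set of smooth closed
star-shaped $k$-convex hypersurfaces, open in the $C^\infty$ topology, for which the smooth
solution of {\rm(\ref{1.2})} has a finite maximal time $T$. For some $c>0$,
$$\max_{M_t}\ \max_i\kappa_i\ge\frac{c}{T-t}\qquad\text{for $t$ near $T$}.$$
Up to time $T$ the hypersurfaces $M_t$ remain uniformly star-shaped, $\sigma_k$ stays between
positive constants, and all principal curvatures but the largest remain bounded.
\end{thm}

\begin{cor}\label{cor}
For an even Minkowski norm $F$ the following are equivalent.\\
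{\rm(1)} $F$ is Euclidean, that is, $\Wu$ is an ellipsoid.\\
{\rm(2)} Equation {\rm(\ref{1.1})} has a closed star-shaped $C^2$ solution for every smooth
positive $f$ which is homogeneous of degree $-k-1$.\\
{\rm(3)} The flow {\rm(\ref{1.2})} is smooth for all time for every smooth closed star-shaped
$k$-convex initial hypersurface.
\end{cor}

The singularity also occurs when the curvature is constant.

\begin{thm}\label{thm3}
Suppose that $\Wu$ is real analytic and is not an ellipsoid. Then there is a sequence of
analytic $k$-convex graphs over a fixed ball, with uniformly bounded gradient and
$\sigma_k(\kappa)=1$, whose curvatures over the center tend to infinity and are uniformly
bounded outside every neighborhood of the center.
\end{thm}

For $k\ge3$, interior estimates already fail in Euclidean space (\cite{U2}), but the global
estimate rules out an isolated blow-up of this kind. For $k=2$ and $n=3$, Theorem \ref{thm3}
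also contrasts with the Euclidean interior estimate of G.~Qiu (\cite{Q}).

We obtain the singular point as the Legendre transform of a smooth function whose Hessian
degenerates at one point. This device was used for special Lagrangian equations by
Nadirashvili and Vl\u adu\c t (\cite{NV}), Wang and Yuan (\cite{WY}) and Mooney and Savin
(\cite{MS}), and for the special Lagrangian curvature equation by Qiu and Tao (\cite{QT}). Their
singularities come from the lack of concavity of the operator. Our operator $\sigma_k^{1/k}$ is
concave, and the singularity is produced by the Cartan tensor. Its role is analogous to that of
a failure of the Ma--Trudinger--Wang condition (\cite{MTW}). For the flow there is an additional
difficulty: the coefficient of the time derivative vanishes at the singularity and changes sign
beyond it.

The paper is arranged as follows. Section 2 contains the necessary formulas and a lemma on the
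Cartan tensor. In Section 3 we build the local singularity and prove Theorem \ref{thm3}. In
Section 4 we insert it in a closed hypersurface and prove Theorem \ref{thm1}. Section 5 contains
the proofs of Theorem \ref{thm2} and Corollary \ref{cor}, and an example.

\section{\textbf{Preliminaries}}

\subsection{Anisotropic curvatures}
A \emph{Minkowski norm} $F$ is positively homogeneous of degree one, and is smooth and positive
with $D^2(F^2)>0$ away from the origin. Closed hypersurfaces are connected, $\nu$ is the outward
normal, and \emph{star-shaped} means $\langle X,\nu\rangle>0$. A closed immersed hypersurface
with this property is a radial graph, since its radial projection is a covering of
$\mathbb S^n$. If a linear map $L$ is applied to the hypersurface and to $\Wu$, then $\nu_F$ is
replaced by $L\nu_F$ and $\kappa$ is unchanged. So we are free to choose linear coordinates.

Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. It is the component of $\{\sigma_k>0\}$ which
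contains the positive cone. We write $A\in\Gamma_k$ when the eigenvalues of the matrix $A$ lie in
$\Gamma_k$. We use the following standard facts for symmetric matrices (\cite{CNS3}). The cone
$\Gamma_k$ is preserved by adding a nonnegative matrix, and on $\Gamma_k$ the derivatives of
$\sigma_1,\dots,\sigma_k$ are positive definite. In particular, deleting the first row and column
of a matrix in $\Gamma_k$ gives a matrix in $\Gamma_{k-1}$. A closed hypersurface has a point of
strict convexity, so it is $k$-convex as soon as $\sigma_k(\kappa)>0$ everywhere.

We write $(b|\alpha)$ for the vector $b$ with the entry $b_\alpha$ deleted. A smooth function is
\emph{flat} at a point if it vanishes there with all its derivatives.

\subsection{Graphs and the Legendre transformation}
Put
$$w(y)=F(y,-1),\qquad W(y)=D^2w(y)>0,\qquad y\in\R^n.$$
Consider a graph $x_{n+1}=u(x)$ with normal in the direction of $(Du,-1)$. The first $n$
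components of $\nu_F$ are $Dw(Du)$. Hence $\kappa$ consists of the eigenvalues of
\begin{equation}\label{2.1}
W(Du)\,D^2u .
\end{equation}
Conversely, a function $h(y)$ defines the map
\begin{equation}\label{2.2}
X(y)=(Dh,\ y\cdot Dh-h).
\end{equation}
Where $D^2h$ is invertible, this is locally the graph of the Legendre transform $u$ of $h$, with
$Du=y$ and $D^2u=(D^2h)^{-1}$. Thus $\kappa_i=1/r_i$, where $r_1,\dots,r_n$ are the eigenvalues
of $W^{-1}D^2h$. The parallel hypersurface $X+\varepsilon\nu_F$ corresponds to
$h+\varepsilon w$. A motion with velocity $\varphi\,\nu_F$ corresponds to $h_t=\varphi w$.

\subsection{The Cartan tensor}
Let $F(\nu_0)=1$ and $T=\ker dF(\nu_0)$. On $T$, the fundamental form $\frac12D^2(F^2)$ equals
$D^2F$, and the Cartan tensor $C=\frac14D^3(F^2)$ equals $\frac12D^3F$. The trace-free part
$C^\circ$ of $C|_T$ is the \emph{Matsumoto torsion}. The theorem of Matsumoto and H\=oj\=o
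(\cite{MH}, see also \cite{CS}) states that, in dimension at least three, $C^\circ$ vanishes
identically only if $F$ is a Randers norm $\sqrt{\langle A\nu,\nu\rangle}+\langle a,\nu\rangle$.
The Wulff shape of such a norm is an ellipsoid.

\begin{lem}\label{lem2.1}
If $\Wu$ is not an ellipsoid, there are linear coordinates in which
\begin{equation}\label{2.3}
w(0)=1,\quad Dw(0)=0,\quad W(0)=I,\quad \partial_1\partial_{n-1}\partial_nw(0)\ne0 .
\end{equation}
\end{lem}

\begin{proof}
It suffices to find $\nu_0$ and an orthonormal triple in $T$ on which $C$ does not vanish.
Suppose there is none. Then $C^\circ$ also vanishes on all orthonormal triples. So for each unit
vector $e\in T$, the form $C^\circ(e,\cdot,\cdot)$ is a multiple of the metric on $e^\perp$.
Since it is trace-free on $T$,
$$C^\circ(e,e',e')=-\tfrac1{n-1}\,C^\circ(e,e,e)$$
for every unit vector $e'\perp e$. Along a great circle $e(\tau)$, the function
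$p=C^\circ(e,e,e)$ therefore satisfies
$$p''=6\,C^\circ(e,e',e')-3p=-\Big(3+\frac6{n-1}\Big)p .$$
But $p$ is a trigonometric polynomial with frequencies $1$ and $3$, and $1<3+\frac6{n-1}<9$.
Hence $p=0$. Thus $C^\circ\equiv0$ and $\Wu$ is an ellipsoid, a contradiction.
\end{proof}

From now on we assume (\ref{2.3}). We write $y=(s,z)$ with $s=y_1$ and $z=(y_2,\dots,y_n)$, and
similarly $x=(x_1,x')$. Greek indices run from $2$ to $n$.

\section{\textbf{The local singularity}}

\subsection{A degenerate support function}
Let $\Sigma(s)$ be the inverse of the $zz$-block of $W(s,0)^{-1}$. By (\ref{2.3}),
$\Sigma(0)=I$ and $\Sigma'(0)=(\partial_1\partial_\alpha\partial_\beta w(0))$. The next lemma is
the only place where the last condition in (\ref{2.3}) is used.

\begin{lem}\label{lem3.1}
There are symmetric $(n-1)\times(n-1)$ matrices $B_0=\diag(b_2,\dots,b_n)$ and $B_1$, with $B_0$
invertible, such that for $B(s)=B_0+sB_1$ the function
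$\Theta(s)=\sigma_{k-1}(\Sigma(s)B(s))$ satisfies
\begin{equation}\label{3.1}
\Theta(0)=\sigma_{k-1}(b)=0,\qquad\Theta'(0)=0,\qquad\Theta''(0)>0,
\end{equation}
and moreover
\begin{equation}\label{3.2}
\sigma_i(b)>0\ \ (i\le k-2),\qquad\sigma_{k-2}(b|\alpha)>0\ \ (2\le\alpha\le n),\qquad
\sigma_k(b)<0 .
\end{equation}
\end{lem}

\begin{proof}
Split $\R^{n-1}=\R^{k-2}\oplus\R^l$, where $l=n-k+1\ge2$. On $\R^l$ let
$P=\diag(1,\dots,1,1-l)$, and let $Z$ be the symmetric matrix whose only non-zero entries are
$Z_{n-1,n}=Z_{n,n-1}=1$. Both are trace-free. Put
$$B(s)=\diag\big(\Lambda I_{k-2},\ \widehat B(s)\big),\qquad
\widehat B(s)=P+\tau_0I+s(\tau_1I+RZ).$$
By the Cauchy--Binet formula, $\Theta(s)$ is a polynomial in $\Lambda$ of degree at most $k-2$,
and the coefficient of $\Lambda^{k-2}$ is
$$\Theta_\infty(s)=\tr\big(Q(s)\widehat B(s)\big).$$
Here $Q_{\alpha\beta}(s)$ is the minor of $\Sigma(s)$ formed by the first $k-2$ rows and columns
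together with the row $\alpha$ and the column $\beta$. We have $Q(0)=I$ and
$Q'_{n-1,n}(0)=\partial_1\partial_{n-1}\partial_nw(0)\ne0$.

The equations $\Theta_\infty(0)=\Theta_\infty'(0)=0$ read
$$l\tau_0=0,\qquad l\tau_1+\tr\big(Q'(0)(P+\tau_0I)\big)=0 .$$
This is a nonsingular linear system for $(\tau_0,\tau_1)$ which does not involve $R$. At its
solution,
$$\Theta_\infty''(0)=\mathrm{const}+4R\,Q'_{n-1,n}(0),$$
and we fix $R$ so that this is positive. Apply the implicit function theorem to
$\Lambda^{2-k}\Theta$, with parameter $1/\Lambda$. For large $\Lambda$ it gives
$(\tau_0,\tau_1)$ such that (\ref{3.1}) holds, and $\tau_0\to0$ as $\Lambda\to\infty$.

For large $\Lambda$, the matrix $B_0$ is invertible. The numbers $\sigma_i(b)$, $i\le k-2$, and
$\sigma_{k-2}(b|\alpha)$, for $\alpha$ in the second block, are positive because their leading
terms in $\Lambda$ are. Since $\sigma_2(P)<0$, we also have
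$\sigma_k(b)=\Lambda^{k-2}(\sigma_2(P)+o(1))<0$. For $\alpha$ in the first block,
$\sigma_{k-1}(b)=0$ gives
$$\Lambda\,\sigma_{k-2}(b|\alpha)=-\sigma_{k-1}(b|\alpha)
=-\Lambda^{k-3}(\sigma_2(P)+o(1))>0 .$$
When $k=2$ the first block is absent and no limit is needed.
\end{proof}

Set
$$h^*(s,z)=1+\tfrac12\langle B(s)^{-1}z,z\rangle .$$
The gradient of $h^*$ depends only on $B(s)^{-1}z$. Hence $D^2h^*$ has rank $n-1$ near the
origin, and its kernel is spanned by
\begin{equation}\label{3.3}
\xi=(1,\ B_1B(s)^{-1}z).
\end{equation}

\subsection{Formal solutions}
Let $y$ be near $0$ and let the symmetric matrix $H$ be near $H_*=\diag(0,B_0^{-1})$. Then
$W(y)^{-1}H$ has a simple eigenvalue $r_1$ near $0$. Denote by $\kappa'$ the reciprocals of the
other eigenvalues. Both $r_1$ and the symmetric functions of $\kappa'$ are smooth in $(y,H)$.
Define
$$G(y,H,\psi)=\sigma_{k-1}(\kappa')+r_1\big(\sigma_k(\kappa')-\psi\big).$$
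When $r_1\ne0$ and $\kappa=(1/r_1,\kappa')$, we have
\begin{equation}\label{3.4}
G=r_1\big(\sigma_k(\kappa)-\psi\big).
\end{equation}
At $(0,H_*,1)$ the function $G$ vanishes, and its derivative in $H$ is $-\sum_ia_i\,dH_{ii}$,
where by (\ref{3.2})
\begin{equation}\label{3.5}
a_1=1-\sigma_k(b)>0,\qquad a_\alpha=b_\alpha^2\,\sigma_{k-2}(b|\alpha)>0 .
\end{equation}
For a function $h(y,t)$ we write $G[h]=G(y,D^2h,\psi)$, where $D$ refers to $y$ only. We need
three choices of $\psi$, with $X$ given by (\ref{2.2}):
\begin{equation}\label{3.6}
\psi=1,\qquad\psi=|X|^{-k-1},\qquad\psi=(w/h_t)^k .
\end{equation}

\begin{lem}\label{lem3.2}
For each choice in {\rm(\ref{3.6})} there is a smooth function $h(y,t)$ near the origin such that
$G[h]$ is flat at the origin,
$$h(0,0)=h_t(0,0)=1,\qquad Dh(0,t)=0,\qquad D^2h(0,0)=H_*,$$
and, for a constant $\mu>0$,
\begin{equation}\label{3.7}
r_1(y,0)=\mu|y|^2+O(|y|^3),\qquad\partial_tr_1(0,0)=-1 .
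\end{equation}
If $F$ is analytic and $\psi=1$, we may take $h$ analytic with $G[h]=0$.
\end{lem}

\begin{proof}
Define $\mu>0$ by $\mu\sum_ia_i=\frac12\Theta''(0)$, and put
$$h^0=h^*+\mu\Big(\frac{s^4}{12}+\frac{s^2|z|^2}{2}\Big)+t\Big(1-\frac{s^2}{2}\Big).$$
For $h^0$, each $\psi$ in (\ref{3.6}) equals $1$ at the origin. Since $a_n\ne0$, the equation
$G[h]=0$ can be solved for $\partial_n^2h$ near the jet of $h^0$ at the origin. Take the Cauchy
data of $h^0$ on $\{y_n=0\}$. The equation determines the higher Taylor coefficients of $h$ in
$y_n$ recursively. Borel's lemma then gives a smooth function
$$h=h^0+y_n^2\,q(y,t),\qquad q(0,0)=0,$$
with $G[h]$ flat at the origin. In the analytic case we use the Cauchy--Kowalevski theorem
instead.

On the axis $z=0$, $t=0$, write $q_0(s)=q((s,0),0)$. There
$$D^2h=\diag(0,B(s)^{-1})+\mu s^2I+2q_0(s)\,e_n\otimes e_n .$$
For the first matrix on the right, $r_1=0$ and $\kappa'$ consists of the eigenvalues of
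$\Sigma(s)B(s)$. So the value of $G$ on that matrix is $\Theta(s)$, whatever $\psi$ is. Since
$q_0=O(s)$, we obtain on the axis
$$G[h]=\Theta(s)-\mu s^2\sum_ia_i-2a_nq_0+O\big(|s|^3+|s|\,|q_0|\big).$$
By (\ref{3.1}) and the choice of $\mu$, the first two terms add up to $O(s^3)$. Hence
$q_0=O(s^3)$, that is, $q_s=q_{ss}=0$ at the origin.

Let $\varpi=\det D^2h/\det D_z^2h$. Then $r_1$ is $\varpi$ times a smooth function which equals
$1$ at the origin. Put $p=h-h^*$. In the basis $\xi,e_2,\dots,e_n$, with $\xi$ as in (\ref{3.3}),
the Schur complement formula gives
$$\varpi=D^2p(\xi,\xi)+O\Big(\sum_\alpha|D^2p(\xi,e_\alpha)|^2\Big).$$
At $t=0$ we have $D^2p=O(|y|)$, $p_{s\alpha}=O(|y|^2)$ and $p_{ss}=\mu|y|^2+O(|y|^3)$. Since
$\xi=e_1+O(|y|)$, it follows that $\varpi=\mu|y|^2+O(|y|^3)$. Finally,
$\partial_tr_1(0,0)=h_{sst}(0,0)=-1$.
\end{proof}

\subsection{The associated graphs}

\begin{lem}\label{lem3.3}
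Let $h$ be as in Lemma \ref{lem3.2}. For small $t\le0$, the map {\rm(\ref{2.2})} parametrizes the
graph of a function $u^t\in C^{1,1/3}$ over a fixed ball centered at $0$, and $Du^t=y$. Except at
$x=0$, $t=0$, the function $u^t$ is smooth, its graph is $k$-convex, and
\begin{equation}\label{3.8}
D^2u^t=\lambda\,\zeta\otimes\zeta+A',\qquad\lambda>0,\quad\zeta\ne0,\quad|A'|\le C .
\end{equation}
Moreover, no $C^2$ function touches $u^0$ from above at $0$, and no $C^2$ function with $k$-convex
graph touches $u^0$ from below at $0$.
\end{lem}

\begin{proof}
By (\ref{3.7}), both $r_1$ and $\varpi$ are at least $c(|y|^2+|t|)$ for $t\le0$. Since $D_z^2h$ is
invertible, $(s,x')=(s,D_zh)$ are smooth coordinates near $0$. In these coordinates $x_1=h_s$
satisfies $\partial x_1/\partial s=\varpi\ge cs^2$. Thus $x_1$ increases by at least
$c'|s-\tilde s|^3$ from $s$ to $\tilde s>s$. So $y\mapsto Dh$ has an inverse of class $C^{0,1/3}$
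on a fixed ball, and this inverse is smooth where $\varpi>0$. The function $u^t=x\cdot y-h$
satisfies $Du^t=y$. Block inversion of $D^2h$ gives (\ref{3.8}) with $\lambda=1/\varpi$ and
$A'=\diag(0,(D_z^2h)^{-1})$.

Near the origin $\kappa_1=1/r_1$ is large and $\kappa'$ is close to $b$. By (\ref{3.2}),
$\sigma_i(\kappa)=\kappa_1\sigma_{i-1}(\kappa')+\sigma_i(\kappa')>0$ for $i<k$. By (\ref{3.4}),
$\sigma_k(\kappa)=\psi+G[h]/r_1$, which is positive because $G[h]$ is flat. So the graph is
$k$-convex.

We have $u^0(0)=-1$ and $Du^0(0)=0$. On the line $x'=0$, $\partial_1^2u^0=1/\varpi$ tends to
$+\infty$ as $x_1\to0$. This excludes touching from above. On the hypersurface $s=0$,
$$x_1=O(|x'|^2),\qquad u^0=-1+\tfrac12\langle B_0x',x'\rangle+O(|x'|^3).$$
If $v\in C^2$ touches $u^0$ from below at $0$, then $Dv(0)=0$ and $D^2_{x'}v(0)\le B_0$. If its
graph is $k$-convex, then $D^2v(0)\in\Gamma_k$ because $W(0)=I$. Hence
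$D^2_{x'}v(0)\in\Gamma_{k-1}$, and so $B_0\in\Gamma_{k-1}$. This contradicts
$\sigma_{k-1}(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\psi=1$ and the analytic solution $h$. By (\ref{3.4}), the graphs of $u^t$, $t<0$, satisfy
$\sigma_k(\kappa)=1$, and their gradients are bounded. Their largest curvature is $1/r_1$. Over
$x=0$ it is asymptotic to $1/|t|$ as $t\to0$, and elsewhere it is at most
$C|y|^{-2}\le C'|x|^{-2}$. The other curvatures are bounded.
\end{proof}

\section{\textbf{Closed hypersurfaces of prescribed curvature}}

\subsection{Closing up the graph}
The matrix $W$ in (\ref{2.1}) depends on the gradient, so a smoothed maximum of two $k$-convex
graphs need not be $k$-convex. The structure (\ref{3.8}) overcomes this.

\begin{lem}\label{lem4.1}
There is a closed star-shaped $C^{1,1/3}$ hypersurface $M_0$ which coincides with the graph of
$u=u^0$ near $X_0=(0,-1)$, and which is smooth and $k$-convex except at $X_0$.
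\end{lem}

\begin{proof}
We first show that there are $\delta_0,C_1>0$ such that, for small $x\ne0$, $y=Du(x)$ and every
symmetric matrix $N$,
\begin{equation}\label{4.1}
|\tilde y-y|\le\delta_0,\quad N\ge C_1|\tilde y-y|\,I\quad\Longrightarrow\quad
W(\tilde y)\,(D^2u+N)\in\Gamma_k .
\end{equation}
Let $S=W(y)^{1/2}$ and $\tilde S=W(\tilde y)^{1/2}$, and let $\zeta$ be as in (\ref{3.8}). The
vectors $\tilde S\zeta$ and $S\zeta$ differ by a relative amount $O(|\tilde y-y|)$. So there are
a rotation $O$ and a number $c>0$ such that $L=cO\tilde S$ satisfies $L\zeta=S\zeta$ and
$|L-S|\le C|\tilde y-y|$. The unbounded term in (\ref{3.8}) then cancels:
$$L(D^2u+N)L^T-S\,D^2u\,S=LA'L^T-SA'S+LNL^T .$$
The right side is nonnegative if $C_1$ is large. Since $S\,D^2u\,S\in\Gamma_k$, this proves
(\ref{4.1}).

By (\ref{3.8}), $D^2u\ge-C_0I$. Let $\varrho>0$ be small, put $K=1/(4\varrho^2)$, and let
$$g(x)=-\tfrac{21}{20}\sqrt{1-K|x|^2}.$$
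The graph of $g$ is the lower half of an ellipsoid $E$ centered at the origin. On $|x|\le\varrho$
we have
$$D^2g\ge KI,\quad|Dg|\le2K\varrho,\quad x\cdot Dg\ge0,\quad|u+1|\le\tfrac1{100},\quad|Du|\le1 .$$
Let $\chi$ be a smooth convex function with $\chi(\tau)=|\tau|$ for $|\tau|\ge\frac1{100}$, and set
$$\tilde u=\frac{u+g}2+\chi\Big(\frac{u-g}2\Big).$$
Then $\tilde u=u$ near $0$ and $\tilde u=g$ near $|x|=\varrho$. With
$\theta=(1-\chi')/2\in[0,1]$,
$$D\tilde u=(1-\theta)Du+\theta Dg,\qquad D^2\tilde u\ge(1-\theta)D^2u+\theta KI .$$
Where $\theta K>C_0$, the function $\tilde u$ is strictly convex. Where $\theta K\le C_0$, we have
$\theta<1$ and
$$|D\tilde u-Du|\le3\theta K\varrho\le3C_0\varrho,\qquad
D^2\tilde u\ge(1-\theta)(D^2u+\theta KI).$$
Thus (\ref{4.1}) applies if $3C_0\varrho\le\delta_0$ and $3C_1\varrho\le1$. In both cases the
graph of $\tilde u$ is $k$-convex.

Replace the part of the lower half of $E$ over $|x|\le\varrho$ by this graph, and call the result
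$M_0$. It is star-shaped, since $x\cdot D\tilde u-\tilde u\ge-\varrho+\frac45>0$ on
$|x|\le\varrho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Take $\psi=|X|^{-k-1}$ in Lemma \ref{lem3.2}, and let $M_0$ be given by Lemma \ref{lem4.1}. Write
$M_0=\{R_0(\vartheta)\vartheta:\vartheta\in\mathbb S^n\}$, and define
$$f_0(\vartheta)=R_0^{k+1}\sigma_k(\kappa)\quad(\vartheta\ne X_0),\qquad f_0(X_0)=1,\qquad
f(X)=|X|^{-k-1}f_0(X/|X|).$$
The function $f_0$ is positive, and it is smooth away from $X_0$. Near $X_0$, (\ref{3.4}) gives
$$f_0-1=|X|^{k+1}\,G[h]/r_1 .$$
By (\ref{3.7}), the right side is a smooth function of $y$ which is flat at $0$. The map
$y\mapsto\vartheta$ is smooth, and its Jacobian is at least $c|y|^2$ in absolute value. So each
derivative of its inverse is bounded by a negative power of $|y|$. It follows that all derivatives
of $f_0-1$ with respect to $\vartheta$ tend to $0$ at $X_0$. Hence $f$ is smooth, and $M_0$
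satisfies (\ref{1.1}) away from $X_0$.

Suppose that $M$ is a closed star-shaped $C^2$ solution of (\ref{1.1}), with radial function $R$.
Then $M$ is $k$-convex. By the homogeneity of $f$, the dilate $\lambda M$ satisfies
$\sigma_k(\kappa)=\lambda f(X)$. Put
$$\lambda_+=\max R_0/R,\qquad\lambda_-=\min R_0/R .$$
Then $\lambda_+M$ touches $M_0$ from outside and $\lambda_-M$ touches $M_0$ from inside. By Lemma
\ref{lem3.3}, $X_0$ is not a contact point in either case. At a contact point the normals agree,
so the inner hypersurface has the larger $\sigma_k$, by (\ref{2.1}). This gives $\lambda_+\le1$
and $\lambda_-\ge1$. Therefore $M=M_0$, and $X_0$ is a contact point after all. This contradiction
proves the theorem. \qed

\section{\textbf{The inverse curvature flow}}

In this section $h$ is given by Lemma \ref{lem3.2} with $\psi=(w/h_t)^k$, and $M_0$ is given by
Lemma \ref{lem4.1}. We extend $h$ to a global approximate solution which passes through $M_0$ at
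$t=0$. We then show that the true flow follows it until the curvature blows up.

\subsection{The equation on a parallel hypersurface}
Use $y$ as a smooth coordinate near $X_0$. This turns $M_0$ into a closed smooth manifold $N$ on
which $X$ and $\nu$ are smooth. The map $X$ is an immersion except at the point $p$ where $y=0$.
The curvatures of $M_0$ are bounded below. Fix $\varepsilon>0$ such that
$1+\varepsilon\kappa_i\ge\frac12$ for all $i$. Then
$$Y=X+\varepsilon\nu_F$$
is an immersion of $N$ with normal $\nu$. Indeed, near $p$ it corresponds to $h+\varepsilon w$,
whose Hessian is invertible. We give $N$ the induced metric.

For a function $v$ on $N$ which is small in $C^1$, let $Y_v=Y+v\nu$. Denote by $\nu_v$ its normal
and by $\tilde\kappa$ its anisotropic curvatures, and put
$$X_v=Y_v-\varepsilon DF(\nu_v),\qquad\omega[v]=\prod_i(1-\varepsilon\tilde\kappa_i).$$
Where $\omega\ne0$, the map $X_v$ is an immersion with normal $\nu_v$ and curvatures
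$\kappa_i=\tilde\kappa_i/(1-\varepsilon\tilde\kappa_i)$. For $v=0$ all factors of $\omega$ are
positive, except that one factor vanishes at $p$. By (\ref{3.7}),
\begin{equation}\label{5.1}
\omega[0]\ge c\operatorname{dist}(\cdot,p)^2 .
\end{equation}

If $v$ depends on $t$, then $X_v$ and $Y_v$ have the same normal velocity. So, up to tangential
motion, (\ref{1.2}) is the equation
\begin{equation}\label{5.2}
E[v]:=\omega\,\big(\sigma_k(\kappa)-\varphi^{-k}\big)=0,\qquad
\varphi=\frac{\langle\nu,\nu_v\rangle}{F(\nu_v)}\,v_t>0 .
\end{equation}
The product $\omega\sigma_k(\kappa)$ is a symmetric polynomial in $\tilde\kappa$. Hence $E$ is a
smooth function of the point and of $(v,\nabla v,\nabla^2v,v_t)$, also where $\omega\le0$. We have
\begin{equation}\label{5.3}
m:=\frac{\partial E}{\partial v_t}
=k\,\varphi^{-k-1}\,\frac{\langle\nu,\nu_v\rangle}{F(\nu_v)}\;\omega .
\end{equation}
Near $p$, in the notation of Section 3,
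\begin{equation}\label{5.4}
E=\frac{\omega}{r_1}\,G,\qquad
\frac\omega{r_1}=\tilde\kappa_1\prod_\alpha(1-\varepsilon\tilde\kappa_\alpha)>0,\qquad
r_i=\frac1{\tilde\kappa_i}-\varepsilon .
\end{equation}

Consider the \emph{reference jets}: $v=\nabla v=\nabla^2v=0$, with $\varphi=\sigma_k^{-1/k}$ off
$p$ and $\varphi=1$ at $p$. They form a compact set on which $E=0$. On this set
$\partial E/\partial\tilde\kappa_i>0$ for all $i$. Off $p$ this follows from $k$-convexity, and at
$p$ it follows from (\ref{3.5}) and (\ref{5.4}). Therefore
$$a^{ij}:=-\frac{\partial E}{\partial(\nabla^2_{ij}v)}$$
is uniformly positive definite near the reference jets.

\subsection{An approximate solution}

\begin{lem}\label{lem5.1}
There is a smooth function $\bar v$ on $N\times(-\delta_1,\delta_1)$ whose jets at $t=0$ are the
reference jets, such that $E[\bar v]$ is flat along $t=0$. For some $c>0$ and all small
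$\delta>0$,
\begin{equation}\label{5.5}
\omega[\bar v](\cdot,-\delta)\ge c\delta\ \text{ on }N,\qquad
\omega[\bar v](p,\delta)\le-c\delta .
\end{equation}
\end{lem}

\begin{proof}
Near $p$, the hypersurfaces defined by $h(\cdot,t)+\varepsilon w$ are normal graphs
$v^{\rm loc}(\cdot,t)$ over $Y$, with $v^{\rm loc}(\cdot,0)=0$. By (\ref{5.4}), $E[v^{\rm loc}]$
is flat at $(p,0)$.

On $N\setminus\{p\}$, equation (\ref{5.2}) with the initial value $0$ determines Taylor
coefficients $v_j=\partial_t^jv(\cdot,0)$. The coefficient $v_1$ is given by
$\varphi=\sigma_k^{-1/k}$. For $j\ge1$ the coefficient $v_{j+1}$ is given by an equation
\begin{equation}\label{5.6}
m\,v_{j+1}+P_j=0,
\end{equation}
where $P_j$ is a smooth function of the point and of the jets of $v_1,\dots,v_j$. The coefficients
of $v^{\rm loc}$ satisfy the same equations up to terms which are flat at $p$. By (\ref{5.1}) and
(\ref{5.3}), division by $\omega$ or $m$ preserves flatness. By induction,
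$v_j-\partial_t^jv^{\rm loc}(\cdot,0)$ extends to a smooth function which is flat at $p$. So all
$v_j$ are smooth on $N$, and Borel's lemma gives $\bar v$.

By (\ref{3.7}) and (\ref{5.4}), $\partial_t\omega[\bar v](p,0)<0$. Together with (\ref{5.1}), this
gives (\ref{5.5}).
\end{proof}

Write $O(\delta^\infty)$ for a quantity which is $O(\delta^q)$ for every $q$. Let $M^\delta$ be
the image of $X_{\bar v(\cdot,-\delta)}$. For small $\delta$ it is a smooth immersed hypersurface
by (\ref{5.5}), and it is star-shaped by continuity. On it,
$$\sigma_k(\kappa)=\varphi^{-k}+E[\bar v]/\omega=\varphi^{-k}+O(\delta^\infty)>0 .$$
Hence $M^\delta$ is a smooth, star-shaped, $k$-convex radial graph.

Let $v$ be the solution of (\ref{5.2}) with $v=\bar v$ at $t=-\delta$. It exists for a short time,
because the equation is parabolic where $\omega>0$. Put $d=v-\bar v$. At $t=-\delta$ we have
$m\ge c\delta$, so the recursion (\ref{5.6}), used at this time, shows that
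\begin{equation}\label{5.7}
\text{every derivative of $d$ is $O(\delta^\infty)$ at $t=-\delta$.}
\end{equation}

\subsection{Stability}
Give $\nabla^i\partial_t^j$ the \emph{weight} $i+2j$, and fix $J=n+5$. Let $|d|_*$ be the sum of
the sup norms of the derivatives of $d$ of weight at most $J+2$. The following estimate needs no
positive lower bound for $\omega$ near $p$. It is in the spirit of the energy method of Kohn and
Nirenberg for elliptic-parabolic equations (\cite{KN}).

\begin{lem}\label{lem5.2}
Suppose that $v$ is smooth on $N\times[-\delta,T]$, where $T\le\delta$, and that $\omega[v]>0$ and
$|d|_*\le\delta^2$ there. Then $|d|_*=O(\delta^\infty)$, uniformly in $T$.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(N\times[-\delta,T])$. Put $d_j=\partial_t^jd$ and
$$\mathcal N=\sum_{i+2j\le2J}\|\nabla^id_j\|,\qquad
\mathcal N'=\sum_{i+2j\le2J-1}\|\nabla^id_j\| .$$
Constants below do not depend on $\delta$ or $T$. Integration in time, (\ref{5.7}) and the Sobolev
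inequality on $N$ give $|d|_*\le C\mathcal N+O(\delta^\infty)$. So it suffices to estimate
$\mathcal N$.

Apply an operator $\mathcal D=\nabla^i\partial_t^j$ of weight $\ell\le2J$ to
$E[v]-E[\bar v]=-E[\bar v]$. With $m$ and $a$ evaluated at $v$, we obtain
\begin{equation}\label{5.8}
m\,\partial_t\mathcal Dd-a^{i'j'}\nabla^2_{i'j'}\mathcal Dd
=\mathcal R_{\mathcal D}+O(\delta^\infty).
\end{equation}
In each product arising from the chain rule, at most one factor has weight greater than $J+2$, and
the others are bounded. Hence $|\mathcal R_{\mathcal D}|$ is at most a constant times the sum of
the absolute values of the derivatives of $d$ of weight at most $\ell+1$. If
$\mathcal D=\partial_t^J$, the only derivative of weight $2J+1$ which occurs is $\nabla d_J$. The
coefficients $m$ and $a$ and their first derivatives are bounded, and $a$ is uniformly positive
definite.

\emph{Step 1.} For $j<J$, take $i=2(J-j)-2$ and regard (\ref{5.8}) as an elliptic equation at each
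time. The $L^2$ elliptic estimate gives
$$\|\nabla^{i+2}d_j\|\le C\|\nabla^id_{j+1}\|+C\mathcal N'+O(\delta^\infty).$$
Descending induction on $j$ yields $\mathcal N\le C\|d_J\|+C\mathcal N'+O(\delta^\infty)$. By
interpolation on $N$, for every $\eta>0$,
$$\mathcal N'\le\eta\,\mathcal N+C_\eta\sum_{j<J}\|d_j\| .$$
Also $\|d_j\|\le2\delta\|d_{j+1}\|+O(\delta^\infty)$. Therefore
\begin{equation}\label{5.9}
\mathcal N\le C\|d_J\|+O(\delta^\infty).
\end{equation}

\emph{Step 2.} Take $\mathcal D=\partial_t^J$ and let $0<\lambda\le1/\delta$. Multiply (\ref{5.8})
by $e^{-\lambda(t+\delta)}d_J$ and integrate by parts. By (\ref{5.3}), $m\ge0$, so the boundary
term at time $T$ can be dropped. Using (\ref{5.7}) and (\ref{5.9}), we get
\begin{equation}\label{5.10}
\lambda\iint m\,d_J^2+\|\nabla d_J\|^2\le C_2\|d_J\|^2+O(\delta^\infty),
\end{equation}
where $C_2$ does not depend on $\lambda$.

Let $U$ be a neighborhood of $p$. By (\ref{5.1}), $m\ge c_U>0$ outside $U$ for small $\delta$. By
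the H\"older and Sobolev inequalities,
$$\int_Ud_J^2\le C|U|^{2/n}\int_N\big(|\nabla d_J|^2+d_J^2\big).$$
If $U$ is small, it follows from these facts and (\ref{5.10}) that
$$\|d_J\|^2\le C\Big(|U|^{2/n}+\frac1{c_U\lambda}\Big)
\big(C_2\|d_J\|^2+O(\delta^\infty)\big).$$
Choose $U$ small, then $\lambda$ large, and then $\delta$ small. We obtain
$\|d_J\|=O(\delta^\infty)$, and (\ref{5.9}) completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}
Fix a small $\delta$. Let $T\le\delta$ be maximal such that $v$ is smooth on $[-\delta,T)$, with
$\omega[v]>0$ and $|d|_*\le\delta^2$. By Lemma \ref{lem5.2}, $|d|_*\le\delta^2/2$ on this
interval. Since $\omega[v]=\omega[\bar v]+O(\delta^2)$, the second inequality in (\ref{5.5}) shows
that $T<\delta$.

Suppose that $\omega[v]$ were bounded below by a positive constant on $[-\delta,T)$. Then
(\ref{5.2}) would be uniformly parabolic with bounded derivatives of weight at most $J+2$. By
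Schauder theory $v$ would extend smoothly beyond $T$, contrary to the choice of $T$. Hence
$\inf\omega[v]=0$. As $\partial_t\omega[v]$ is bounded,
$$\min_N\omega[v](\cdot,t)\le C(T-t).$$
The jets of $v$ stay close to the reference jets. So only the factor of $\omega$ belonging to the
largest curvature can be small. Thus the largest curvature of $X_v$ is at least $c/(T-t)$ somewhere,
and the others remain bounded. For the same reason $\langle X_v,\nu_v\rangle$ and
$\sigma_k=\varphi^{-k}$ stay between positive constants. By the uniqueness of smooth solutions,
$X_v$ is, up to reparametrization and a shift of time, the flow (\ref{1.2}) starting from
$M^\delta$.

Finally, keep $\delta$ fixed and perturb $M^\delta$ slightly in the $C^\infty$ topology. Its
parallel hypersurface is still a normal graph over $Y$. The finitely many initial derivatives of
$d$ used in Lemma \ref{lem5.2} change by arbitrarily small amounts. So the same argument applies,
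and Theorem \ref{thm2} is proved.

If $F$ is even and $\Wu$ is an ellipsoid, a linear map takes $\Wu$ to the unit sphere. Then (2) in
Corollary \ref{cor} follows from \cite{CNS}, and (3) follows from \cite{Ge} and \cite{U1}. If $\Wu$
is not an ellipsoid, (2) and (3) fail by Theorems \ref{thm1} and \ref{thm2}. \qed

\medskip

{\bf Example.} Let $n=3$, $k=2$ and
$$F(\nu)=|\nu|-\epsilon\,\frac{\nu_1\nu_2\nu_3\nu_4}{|\nu|^3}.$$
For small $\epsilon\ne0$ this is an even analytic Minkowski norm on $\R^4$, and (\ref{2.3}) holds.
With $Z=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$$\Sigma(s)=(1+s^2)^{-1/2}I+\epsilon s(1+s^2)^{-3/2}Z .$$
We may take $B_0=\diag(1,-1)$ and $B_1=\epsilon Z$. Then
$\Theta(s)=2\epsilon^2s^2(1+s^2)^{-3/2}$, $(a_1,a_2,a_3)=(2,1,1)$ and $\mu=\epsilon^2/2$. Thus all
three theorems apply to the anisotropic scalar curvature of this norm, however small $\epsilon$ is.

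\begin{rem}
Our results do not cover Randers norms whose Wulff shape is an ellipsoid not centered at the origin.
Also, Theorem \ref{thm2} gives an open set of singular initial data, whereas Theorem \ref{thm1}
gives particular functions $f$. We do not prove that non-existence persists under every small
perturbation of $f$.
\end{rem}

\end{document}
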